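# Optimal rates for estimating the covariance kernel from arbitrarily sampled functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk for estimating the covariance kernel of a Gaussian process from $n$ discretely observed paths, under every fixed design. The number and position of the observation times may differ freely between curves, and the errors may have any size, including zero. The kernel is Hölder smooth of order $\gamma\ge2$ on either side of the diagonal, which admits rough paths. Brownian motion turns out to be least favourable for this class whatever the design. The risk is therefore given by a convex program built from the Brownian covariance, and it is attained by estimators formed from quadratic statistics. The characterization is sharp up to design-free constants for the pointwise risk and for the width of uniform confidence bands of level at least $1-1/(5n)$. For the expected error in the supremum norm it is sharp up to a factor $\log\log n$. We also identify, design by design, the effect of an unknown mean of any smoothness, and we treat derivatives and time series. As an illustration, $n$ curves with two points each and $m$ dense curves can together give the rate $(nm)^{-1/4}\log n$, polynomially faster than either group alone.

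*Keywords.* Arbitrary design, covariance kernel, functional data, modulus of continuity, optimal rates of convergence, supremum norm

## 1 Introduction

Principal components, prediction of single trajectories and confidence bands for the mean all start from an estimate of the covariance kernel. This estimate is formed from finitely many noisy values of each curve, and its attainable accuracy depends on where these values are taken.

Existing theory treats one sampling scheme at a time. For independent random observation times, Li and Hsing (2010), Zhang and Wang (2016) and Mohammadi and Panaretos (2024) give upper bounds in the supremum norm, the last for kernels which need not be smooth across the diagonal. Matching bounds in $L_2$ are due to Cai and Yuan (2010) for smooth paths and to Yan and Yao (2026) for bivariate approximation classes, in both cases for curves with comparable numbers of points. Unequal numbers have been handled by weighting the curves (Zhang and Wang, 2018; Gupta and Sriperumbudur, 2026).

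For a grid shared by all curves, Berger and Holzmann (2024) found the exact rate in the supremum norm. For other fixed designs they give an upper bound. They leave open the minimax effect of an unknown mean, and the extension to time series.

Data with visit schedules, gaps or several recording devices fit neither scheme. In the present paper we make no assumption on the design. For Gaussian processes with kernels in the class of Berger and Holzmann, of order $\gamma\ge2$, we obtain finite-sample upper and lower bounds whose constants do not depend on $n$, on the observation times or on the noise levels. To our knowledge these are the first such bounds for a covariance kernel.

The obstacle is that the kernel determines both the signal and the noise, and that it must be positive semidefinite. Both difficulties are removed by one fact: every kernel in the class, and every difference of two such kernels, is dominated by a multiple of the Brownian covariance, which itself belongs to the class. After whitening with this covariance, the problem behaves like a linear regression over a symmetric convex set.

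Several ideas that we use are known. Moduli of continuity characterize the risk for linear functionals in Gaussian regression (Donoho, 1994). Quadratic estimators based on a working covariance go back to Rao (1971), and Juditsky and Nemirovski (2016) construct them by convex programming from a dominating covariance matrix. Comparing kernels that have a kink on the diagonal with the Wiener kernel is classical in the Sacks–Ylvisaker theory (Ritter, Wasilkowski and Woźniakowski, 1995). Truncation within a chaining argument is used by Bartl and Mendelson (2025). Our lower bound in the supremum norm draws on the description of Gaussian suprema by couplings (Liu, 2025; van Handel, 2025).

Section 2 sets up the model and the estimators, and Section 3 states the main results. Section 4 extends them to derivatives and time series. Section 5 evaluates the risk for a mixed design. Open questions are collected in Section 6 and proofs in Section 7.

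We write $\lesssim$ for an inequality up to a constant and $\simeq$ for two such inequalities. For symmetric matrices, $\langle A,A'\rangle=\operatorname{tr}(AA')$, the Frobenius and operator norms are $\|A\|_F$ and $\|A\|_{\rm op}$, and $\preceq$ is the Loewner order. Unless stated otherwise, $c,C>0$ depend on $\gamma$ only.

## 2 The model, smoothness classes and quadratic estimators

We observe
$$Y_{ij}=\mu(x_{ij})+Z_i(x_{ij})+\epsilon_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,p_i, \tag{1}$$
at fixed points $x_{i1}<\dots<x_{ip_i}$ in $[0,1]$. The $Z_i$ are i.i.d. centered Gaussian processes with covariance kernel $\Gamma$. The errors $\epsilon_{ij}\sim\mathcal N(0,v_{ij})$ are independent of each other and of the $Z_i$. Their variances are unknown and satisfy $v_{ij}\le\tau_{ij}^2$ for given $\tau_{ij}\ge0$. By the *design* we mean the points $x_{ij}$ together with the bounds $\tau_{ij}$. Put $N=\sum_ip_i$.

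Let $T=\{(x,y):0\le x\le y\le1\}$, and let $k$ be the largest integer strictly below $\gamma$. For $f:T\to\mathbb R$ set
$$\|f\|_\gamma=\max_{|s|\le k}\|\partial^sf\|_\infty+\max_{|s|=k}\sup_{z\ne z'}\frac{|\partial^sf(z)-\partial^sf(z')|}{\|z-z'\|_\infty^{\gamma-k}},$$
and use the same notation on $[0,1]$. Throughout, $\gamma\ge2$. The parameter set is
$$\Theta=\{(\Gamma,v):\ \Gamma\text{ a covariance kernel},\ \|\Gamma_{|T}\|_\gamma\le1,\ 0\le v_{ij}\le\tau_{ij}^2\}.$$
A radius $L$ in place of $1$ is obtained by rescaling the data. Dropping positivity gives the symmetric convex set
$$\mathcal K=\{\theta=(\Delta,d):\ \Delta\text{ symmetric},\ \|\Delta_{|T}\|_\gamma\le1,\ |d_{ij}|\le\tau_{ij}^2\}.$$

Let $B(x,y)=1+\min(x,y)$, the kernel of Brownian motion with a standard normal starting value.

**Lemma 1 (Brownian domination).** *Let $\Delta$ be continuous on $[0,1]^2$, with restrictions to both closed triangles of norm $\|\cdot\|_\gamma\le1$. For finitely supported signed measures $\lambda,\lambda'$,*
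$$\Big|\iint\Delta\,d\lambda\,d\lambda'\Big|\le4\Big(\iint B\,d\lambda\,d\lambda\Big)^{1/2}\Big(\iint B\,d\lambda'd\lambda'\Big)^{1/2}.$$

Define the positive definite matrices
$$S_i=\big(B(x_{ij},x_{ik})\big)_{j,k}+\operatorname{diag}(\tau_{ij}^2)_j,\qquad S=\bigoplus_iS_i,$$
and for $\theta=(\Delta,d)$ the block diagonal matrix
$$D(\theta)=\bigoplus_iS_i^{-1/2}\Big[\big(\Delta(x_{ij},x_{ik})\big)_{j,k}+\operatorname{diag}(d_{ij})_j\Big]S_i^{-1/2}.$$
Under $\theta\in\Theta$, the whitened data $W=S^{-1/2}Y$ have law $\mathcal N(\tilde\mu,D(\theta))$, where $\tilde\mu=S^{-1/2}(\mu(x_{ij}))_{i,j}$.

Let $\mathbb S$ be the Euclidean space of symmetric matrices with this block structure. For $A\in\mathbb S$ and $\mu=0$, the quadratic estimator $W^\top AW$ of $\Gamma(z)$ has bias at most
$$b_z(A)=\sup_{\theta\in\mathcal K}|\Delta(z)-\langle A,D(\theta)\rangle|.$$

Our rates are expressed through two quantities. The first is the *Brownian modulus*
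$$\omega_z(\varepsilon)=\sup\{\Delta(z):\theta\in\mathcal K,\ \|D(\theta)\|_F\le\varepsilon\},\qquad\omega(\varepsilon)=\sup_{z\in T}\omega_z(\varepsilon). \tag{2}$$
By scaling, $\omega_z(t\varepsilon)\le t\,\omega_z(\varepsilon)$ for $t\ge1$. For the second, let $G$ be a standard Gaussian vector in $\mathbb S$ and $T_n=T\cap(n^{-1}\mathbb Z)^2$, and set
$$\Phi=\inf_{(A_z)_{z\in T_n}}\Big\{\max_{z\in T_n}b_z(A_z)+\mathbb E\max_{z\in T_n}|\langle A_z,G\rangle|\Big\}. \tag{3}$$
Both are values of convex programs. We shall see that
$$n^{-1/2}\le\omega(1)\lesssim\Phi\lesssim\omega\big(\sqrt{\log(en)}\big). \tag{4}$$

**Example (Sparse designs and error-free designs).** If $p_i\le p$ and $\tau_{ij}=1$, then $I\preceq S\preceq(2p+1)I$. Hence $\min_d\|D(\Delta,d)\|_F^2$ is of order $\sum_i\sum_{j\ne k}\Delta(x_{ij},x_{ik})^2$, with constants depending on $p$. This is the information in a bivariate regression at the observed pairs.

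If instead $\tau_{ij}=0$ on curve $i$, this curve contributes
$$\sum_{j,k}\frac{(\nabla_j\otimes\nabla_k\,\Delta)^2}{\delta_j\delta_k} \tag{5}$$
to $\|D(\theta)\|_F^2$. Here $\nabla_1f=f(x_{i1})$ and $\delta_1=1+x_{i1}$, while $\nabla_jf=f(x_{ij})-f(x_{i,j-1})$ and $\delta_j=x_{ij}-x_{i,j-1}$ for $j\ge2$. The information now lies in double increments.

## 3 Optimal rates of convergence under arbitrary designs

For a class $\mathcal M$ of mean functions define
$$R_z(\mathcal M)=\inf_{\hat\Gamma}\sup\mathbb E|\hat\Gamma(z)-\Gamma(z)|,\qquad R_\infty(\mathcal M)=\inf_{\hat\Gamma}\sup\mathbb E\|\hat\Gamma-\Gamma\|_\infty,$$
with suprema over $\Theta$ and $\mu\in\mathcal M$. Let $r_\delta(\mathcal M)$ be the infimum of all $r$ for which some band $\hat\Gamma\pm r$ covers $\Gamma$ with probability at least $1-\delta$ under all these parameters. Put $\mathcal M_\gamma=\{\mu:\|\mu\|_\gamma\le1\}$.

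### 3.1 Upper bounds

**Theorem 1.** *For every $n\ge1$ and every design:*

1. *$R_z(\mathcal M_\gamma)\le C\,\omega_z(1)$ for all $z\in T$;*
2. *$R_\infty(\mathcal M_\gamma)\le C\,\Phi$;*
3. *$r_\delta(\mathcal M_\gamma)\le C\,\omega\big(\sqrt{\log(1/\delta)}\big)$ for $0<\delta\le1/(5n)$.*

*If $\mu=0$ is known, these bounds are attained by quadratic estimators, with absolute constants.*

The estimators need no bandwidth and no classification of the design as sparse or dense. They do depend on $\gamma$, on the radius and on the $\tau_{ij}$.

**Remark (Non-Gaussian data).** The proof uses Gaussianity only through the Hanson–Wright inequality and a sub-Gaussian tail bound. It therefore also covers processes $Z=\sum_k\xi_kf_k$ with independent scores, provided that the standardized scores and errors are uniformly sub-Gaussian. The constants then depend on the sub-Gaussian norm.

### 3.2 Lower bounds

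**Theorem 2.** *There is an absolute constant $c>0$ such that for every $n\ge1$ and every design:*

1. *$R_z(\{0\})\ge c\,\omega_z(1)$ for all $z\in T$;*
2. *$R_\infty(\{0\})\ge c\,\Phi/\log\log(16n)$;*
3. *$r_\delta(\{0\})\ge c\,\omega\big(\sqrt{\log(1/\delta)}\big)$ for $0<\delta\le1/5$.*

Thus the pointwise risk and the width of bands of high level are known up to constants. The expected uniform error is known up to $\log\log n$, however many points each curve has. A mean that is as smooth as the kernel does not change these bounds. For the synchronous grid, the result of Berger and Holzmann (2024) is sharper than part 2, since it loses no iterated logarithm.

**Remark (The role of $\gamma\ge2$).** For $\gamma<2$ no member $\Gamma_0$ of the class dominates the class up to a constant. To see this, take a smooth bump $\varphi$ supported in $(-1,1)$ with $\varphi(0)=1$, and signs $e_1,\dots,e_K$. Put $f_e(x)=\sum_je_j\varphi(2Kx-2j+1)$. The kernel $cK^{-\gamma}f_e\otimes f_e$ is in the class, and under it
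$$\sum_je_j\Big\{Z\Big(\frac{2j-1}{2K}\Big)-Z\Big(\frac{j-1}K\Big)\Big\}$$
has variance $cK^{2-\gamma}$. Under $\Gamma_0$ its variance, averaged over the signs, is $O(K^{1-\min(\gamma,1)})$. The ratio is unbounded in $K$.

### 3.3 The effect of the mean function

In regression, a rough mean slows down variance estimation (Wang, Brown, Cai and Levine, 2008). We now describe the corresponding effect in model (1).

Let $\mathcal M$ be any symmetric convex class of functions, and let $\mathcal C$ be the convex hull of $\{\tilde\mu\tilde\mu^\top:\mu\in\mathcal M\}$. For positive definite $P$ write $\|H\|_P=\|P^{-1/2}HP^{-1/2}\|_F$. Define
$$\omega_z^{\mathcal M}=\sup\big\{\Delta(z):\theta\in\mathcal K,\ U,V\in\mathcal C,\ \|D(\theta)+U-V\|_{I+U+V}\le1\big\},$$
and $\omega^{\mathcal M}=\sup_z\omega_z^{\mathcal M}$. Let $\kappa\ge1$ be such that, for every $U\in\mathcal C$, the law $\mathcal N(0,U/\kappa)$ gives mass at least $7/8$ to $\{\tilde\mu:\mu\in\mathcal M\}$.

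**Theorem 3.** *For every design and every symmetric convex $\mathcal M$, with absolute constants,*
$$\frac c\kappa\,\omega_z^{\mathcal M}\le R_z(\mathcal M)\le C\,\omega_z^{\mathcal M},\qquad\frac c\kappa\,\omega^{\mathcal M}\le R_\infty(\mathcal M)\le C\log(en)\,\omega^{\mathcal M}.$$
*The upper bounds are attained by quadratic estimators. One may take $\kappa=1$ for a linear space, $\kappa=8$ for a ball of a Hilbert seminorm such as a Sobolev ball, and $\kappa=C_\alpha\log(eN)$ for a Hölder ball of any order $\alpha>0$ and any radius.*

Berger and Holzmann (2024) observe that a synchronous design needs no assumption on the mean, and suggest that this is special to synchrony. For sparse designs, one repetition of each time point is already enough.

**Corollary 4.** *Let $p_i\le p$ and $\tau_{ij}=1$, and let $\mathcal M$ consist of all functions on $[0,1]$. If every time point of the design is used by at least two curves, then $R_z(\mathcal M)\le Cp\,R_z(\{0\})$ for all $z$. If all $N$ time points are distinct, then $R_z(\mathcal M)\ge c$ for all $z$.*

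## 4 Extensions to derivative estimation and time series

Let $(Z_i)$ now be a stationary centered Gaussian sequence with $\Gamma_h(x,y)=\mathbb E[Z_i(x)Z_{i+h}(y)]$. Assume that $\Gamma_0$ is as before. For $h\ge1$, assume that $\Gamma_h$ is continuous, with norm at most $L_h$ on both triangles, where $\sum_{h\ge1}L_h\le1$. The long-run kernel is
$$\Lambda(x,y)=\Gamma_0(x,y)+\sum_{h\ge1}\{\Gamma_h(x,y)+\Gamma_h(y,x)\}.$$
Enlarge $\mathcal K$ by components $\Delta_h$ obeying the same bounds. Give $D(\theta)$ the $(i,i+h)$ blocks $S_i^{-1/2}(\Delta_h(x_{ij},x_{i+h,k}))_{j,k}S_{i+h}^{-1/2}$ and their transposes, and let $\mathbb S$ consist of all symmetric matrices.

**Theorem 5.** *The following holds for every design.*

1. *In either model, let $\ell$ be a linear functional that is continuous on $\mathcal K$. The pointwise bounds of Theorem 3 hold for estimating $\ell(\theta)$, with $\ell(\theta)$ in place of $\Delta(z)$ in the modulus. This includes the derivatives $\partial^s\Gamma_{|T}(z)$ with $|s|<\gamma$.*
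2. *In the time series model, Theorem 3 holds for estimating $\Gamma_0$ or $\Lambda$, with $\Delta(z)$ replaced by the corresponding functional. If $\mu=0$ is known, so do Theorems 1 and 2.*

## 5 Illustration: combining sparse and dense curves

Take the grid $x_j=j/g$, $j=1,\dots,g$. For each pair $j<k$ observe one curve at $x_j$ and $x_k$, with $\tau=1$. In addition observe $m$ curves on the whole grid, with $\tau=0$. Suppose that $m\simeq g^{2\alpha}$ with
$$\frac{\gamma-1}{\gamma+1}<\alpha<1,$$
so that $n\simeq g^2$ and $m\simeq n^\alpha$.

**Theorem 6.** *For this design and fixed $z$ in the interior of $T$, as $g\to\infty$,*
$$R_z(\mathcal M_\gamma)\simeq(nm)^{-1/4}\sqrt{\log n},\qquad R_\infty(\mathcal M_\gamma)\simeq(nm)^{-1/4}\log n.$$
*The constants depend on $\gamma$, $\alpha$ and, for $R_z$, on $z$.*

By Theorem 2, the sparse curves alone cannot beat the rate $n^{-\gamma/(2\gamma+2)}$, as a single bump of width $n^{-1/(2\gamma+2)}$ shows. The dense curves alone cannot beat $m^{-1/2}$. For $\gamma=2$ and $m=n^{2/3}$ both rates equal $n^{-1/3}$, whereas the combined rate is $n^{-5/12}$ up to logarithms.

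The reason is that the dense curves estimate local contrasts well, and the sparse curves estimate averages over large regions well. Multilevel Monte Carlo methods divide the work in a similar way (Giles, 2008).

## 6 Conclusions and discussion

For Gaussian processes whose kernels have order $\gamma\ge2$ off the diagonal, the attainable accuracy under any design can be read off from the Brownian information $\|D(\theta)\|_F^2$.

Several questions remain open. We do not know whether the factor $\log\log n$ in Theorem 2 is needed for some design, and the bounds for rough means leave logarithmic gaps in the supremum norm and for Hölder balls. The range $\gamma<2$ is not covered. For kernels that are smooth across the diagonal our upper bounds apply, but they need not be sharp. Finally, the convex programs are large, and fast algorithms and adaptation to $\gamma$ would be needed in practice.

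## 7 Proofs

We use the minimax theorem of Sion (1958): infimum and supremum may be interchanged for a continuous convex–concave function on a product of convex sets, one of which is compact.

### 7.1 Preliminaries

*Proof of Lemma 1.* For $s\in(0,1)$, the function $t\mapsto\partial_1\Delta(s,t)$ is 1-Lipschitz on either side of $t=s$. Let $q(s,t)$ be its derivative and $w(s)$ its jump at $t=s$. Then $|q|\le1$ and $|w|\le2$, and
$$\Delta(x,y)=\Delta(0,0)+\int_0^y\partial_2\Delta(0,t)\,dt+\int_0^x\partial_1\Delta(s,0)\,ds+\int_0^x\!\!\int_0^yq(s,t)\,dt\,ds+\int_0^{\min(x,y)}w(s)\,ds.$$
Put $u=|\lambda([0,1])|$ and $F(s)=\lambda((s,1])$, and define $u',F'$ from $\lambda'$ in the same way. Then $\iint B\,d\lambda\,d\lambda=u^2+\|F\|_2^2$, and the representation gives
$$\Big|\iint\Delta\,d\lambda\,d\lambda'\Big|\le uu'+u\|F'\|_2+\|F\|_2u'+3\|F\|_2\|F'\|_2.$$
The matrix of this bilinear form has norm $2+\sqrt2<4$. ∎

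**Lemma 2.** *With $a=4$ and $\eta=1/(8a)$:*

- **(P1)** *$\mathcal K\supset\Theta$ is convex, symmetric and compact, and $\|D(\theta)\|_{\rm op}\le a$ on $\mathcal K$.*
- **(P2)** *There is $\theta_*\in\Theta$ with $D(\theta_*)=I/4$ and $\theta_*+\eta\mathcal K\subset\Theta$.*
- **(P3)** *For $\theta\in\mathcal K$, the kernel $\Delta$ is $a$-Lipschitz in the maximum norm. Moreover $\omega_z(1)\ge n^{-1/2}$ for all $z$.*

*Proof.* (P1) follows from the Arzelà–Ascoli theorem and Lemma 1.

For (P2) take $\theta_*=(B/4,\tau^2/4)$. Since $\|B_{|T}\|_\gamma=2$, the kernel $B/4+\eta\Delta$ has norm at most $1$. By Lemma 1 it dominates $B/8$, so it is a covariance kernel. The perturbed variances lie in $[0,\tau_{ij}^2]$.

In (P3) the Lipschitz bound is clear. For the second claim take $\Delta\equiv n^{-1/2}$ and $d=0$. Since $S_i\succeq\mathbf1\mathbf1^\top$, the $i$th block of $D(\theta)$ has Frobenius norm $n^{-1/2}\mathbf1^\top S_i^{-1}\mathbf1\le n^{-1/2}$. ∎

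Write $P_\theta$ for the law of $W$ when $\mu=0$. Since $t-\log(1+t)\le t^2$ for $|t|\le1/2$,
$$\operatorname{KL}\big(\mathcal N(0,I+H)\,\|\,\mathcal N(0,I)\big)\le\tfrac12\|H\|_F^2\quad\text{if }\|H\|_{\rm op}\le\tfrac12. \tag{6}$$
Taking $H=4\eta D(\theta)$ gives
$$\operatorname{KL}(P_{\theta_*+\eta\theta}\,\|\,P_{\theta_*})\le\|D(\theta)\|_F^2/128,\qquad\theta\in\mathcal K. \tag{7}$$

The minimax theorem and the symmetry of $\mathcal K$ yield
$$\min_{A\in\mathbb S}\{b_z(A)+\varepsilon\|A\|_F\}=\max_{\theta\in\mathcal K}\inf_{A\in\mathbb S}\{\Delta(z)-\langle A,D(\theta)\rangle+\varepsilon\|A\|_F\}=\omega_z(\varepsilon). \tag{8}$$
Because $\mathbb E|\langle A,G\rangle|=\sqrt{2/\pi}\,\|A\|_F$, it follows that $\omega_z(1)\le2\Phi$ on $T_n$. With (P3) this proves the first two inequalities in (4). By (P3) it also suffices to estimate $\Gamma$ on $T_n$: using a neighbouring grid point adds an error of at most $a/n\le a\,\omega_z(1)$.

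Finally, (P1), the Hanson–Wright inequality (Rudelson and Vershynin, 2013) and the Gaussian tail bound give, for every symmetric $A$ and $u\ge1$,
$$\mathbb P\Big(|W^\top AW-\mathbb EW^\top AW|>C\big\{\sqrt u\,(\|A\|_F+\|A\tilde\mu\|_2)+u\|A\|_{\rm op}\big\}\Big)\le4e^{-u}. \tag{9}$$

### 7.2 Proof of Theorem 1

*Step 1: reduction to second moments.* Suppose that $\|\mu\|_\gamma\le2$. Then $(\Gamma+\mu\otimes\mu,v)$ and $(\mu\otimes\mu,0)$ belong to $C\mathcal K$. For $A\in\mathbb S$,
$$\mathbb EW^\top AW=\langle A,D(\Gamma+\mu\otimes\mu,v)\rangle.$$
So $W^\top AW$ estimates $(\Gamma+\mu\otimes\mu)(z)$ with bias at most $Cb_z(A)$. The blocks of $\tilde\mu$ satisfy $\|\tilde\mu_i\|_2^2\le\|D(\mu\otimes\mu,0)\|_{\rm op}\le C$. Hence $\|A\tilde\mu\|_2\le C\|A\|_F$, and this term can be dropped from (9).

Now let $\mu\in\mathcal M_\gamma$ and $z=(x,y)$, and let $Q(Y)$ be such a quadratic estimator. Write $Y+f$ for the data $Y_{ij}+f(x_{ij})$. Then $q_f=\frac12\{Q(Y+f)-Q(Y-f)\}$ estimates $f(x)\mu(y)+\mu(x)f(y)$. Taking $f=1$ and $f=\mathrm{id}$, we see that
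$$q_1\ \text{ estimates }\ s=\mu(x)+\mu(y),\qquad(x+y)q_1-2q_{\rm id}\ \text{ estimates }\ e=(x-y)\{\mu(x)-\mu(y)\}.$$
Project these estimates onto the ranges $|s|\le2$ and $|e|\le(x-y)^2$, and insert them in
$$\mu(x)\mu(y)=\frac{s^2}4-\frac{e^2}{4(x-y)^2},$$
where the last term is $0$ if $x=y$. On these ranges the right side is 1-Lipschitz in $s$ and in $e$. Subtracting the result from $Q(Y)$ gives an estimator of $\Gamma(z)$. Its error is at most a constant times the sum of the errors of $Q(Y+f)$ over $f\in\{0,\pm1,\pm\mathrm{id}\}$.

It therefore suffices to prove the three bounds for estimating $\Gamma+\mu\otimes\mu$ when $\|\mu\|_\gamma\le2$. Part 1 follows at once from (8) with $\varepsilon=1$ and (9).

*Step 2: truncation.* For $A\in\mathbb S$ and $u\ge1$, let $[A]_u\in\mathbb S$ be obtained by truncating the eigenvalues of $A$ at $\pm\|A\|_F/\sqrt u$. Since $(|t|-b)_+\le t^2/b$, the nuclear norm of $A-[A]_u$ is at most $\sqrt u\,\|A\|_F$. Hence (P1) gives
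$$\sup_{\theta\in\mathcal K}|\langle A-[A]_u,D(\theta)\rangle|\le a\sqrt u\,\|A\|_F, \tag{10}$$
and (9) gives, for $t\ge1$,
$$\mathbb P\big(|W^\top[A]_uW-\mathbb EW^\top[A]_uW|>Ct\sqrt u\,\|A\|_F\big)\le4e^{-tu}. \tag{11}$$

For part 3 let $u=\log(1/\delta)$. For $z\in T_n$ use $[A_z]_u$, where $A_z$ attains (8) with $\varepsilon=\sqrt u$. By (10) the bias is at most $C\omega(\sqrt u)$. Apply (11) with $t=4$ to all grid points and all five shifted samples. The total failure probability is at most $20|T_n|\delta^4\le\delta$.

*Step 3: chaining.* For part 2 choose $(A_z)$ attaining (3) within a factor $2$, and put $\mathcal A=\{A_z:z\in T_n\}\cup\{0\}$. The majorizing measure theorem (Talagrand, 2014, Theorem 2.4.1) gives maps $\pi_k:\mathcal A\to\mathcal A$, where $\pi_0$ is constant and $\pi_k$ takes at most $2^{2^k}$ values, such that
$$\sup_{A\in\mathcal A}\sum_{k\ge0}2^{k/2}\|A-\pi_kA\|_F\le C\,\mathbb E\max_{A\in\mathcal A}\langle A,G\rangle\le C\Phi.$$
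Put $\pi_{-1}=0$ and $H_{k,z}=\pi_kA_z-\pi_{k-1}A_z$. Then $A_z=\sum_kH_{k,z}$ is a finite sum, and since $0\in\mathcal A$,
$$\sum_k2^{k/2}\|H_{k,z}\|_F\le C\Phi.$$
We use the weights $\tilde A_z=\sum_k[H_{k,z}]_{2^k}$. By (10), $b_z(\tilde A_z)\le C\Phi$.

At level $k$ there are at most $4^{2^k}$ different increments. Apply (11) with $u=2^k$ to each of them. For $t\ge3$, outside an event of probability at most $4\sum_k(4e^{-t})^{2^k}\le32e^{-t}$,
$$\max_{z\in T_n}|W^\top\tilde A_zW-\mathbb EW^\top\tilde A_zW|\le Ct\,\Phi.$$
Integrating over $t$ completes the proof. ∎

### 7.3 Proof of Theorem 2

For parts 1 and 3 compare $\theta_*$ with $\theta_*+\eta\theta$, where $\theta$ attains (2). The two kernels differ by $\eta\,\omega_z(\varepsilon)$ at $z$.

For $\varepsilon=1$, (7) and Pinsker's inequality bound the total variation distance by $1/16$. Le Cam's two-point bound gives part 1.

For $\varepsilon^2=\log(1/\delta)$, the two error probabilities of any test sum to at least $\frac12e^{-\operatorname{KL}}\ge\frac12\delta^{1/128}>2\delta$ (Tsybakov, 2009, Theorem 2.2). So no band of level $1-\delta$ has half-width below $\eta\,\omega_z(\varepsilon)/2$. This is part 3.

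For part 2 we extract a prior from the dual of (3). Write $\|\Delta\|_n=\max_{z\in T_n}|\Delta(z)|$.

**Lemma 3.** *There are a random variable $\Xi_0$ with at most $(n+2)^2$ values, defined jointly with $G$, and a function $\theta^{(0)}=(\Delta^{(0)},d^{(0)})\in\mathcal K$ of $\Xi_0$, such that*
$$D(\theta^{(0)})=\mathbb E[G\mid\Xi_0],\qquad\mathbb E\|\Delta^{(0)}\|_n\ge\Phi/2.$$

*Proof.* For $t=(z,\pm)\in T_n\times\{+,-\}$ put $\ell_t(\theta)=\pm\Delta(z)$ and
$$\beta_t(A)=\max_{\theta\in\mathcal K}\{\ell_t(\theta)-\langle A,D(\theta)\rangle\}=b_z(\pm A)\ge0.$$
Let
$$\Psi=\inf_{(A_t)}\mathbb E\max_t\{\beta_t(A_t)+\langle A_t,G\rangle\}\ge0.$$
Given $(A_t)$ with value $\psi$, put $A_z=(A_{z,+}-A_{z,-})/2$. By Jensen's inequality $\max_t\beta_t(A_t)\le\psi$, so $b_z(A_z)\le\psi$ by convexity. By the symmetry of $G$,
$$\mathbb E\max_z|\langle A_z,G\rangle|\le\mathbb E\max_t\langle A_t,G\rangle\le\psi.$$
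Hence $\Phi\le2\Psi$.

For a random index $\Xi$, defined jointly with $G$, put $q_t=\mathbb P(\Xi=t)$ and $g_t=\mathbb E[G\mathbf1_{\{\Xi=t\}}]$. The set of all such $(q,g)$ is convex and compact, being a continuous linear image of the weak-star compact set of conditional laws of $\Xi$ given $G$. The expected maximum in $\Psi$ is the maximum over this set of $\sum_t\{q_t\beta_t(A_t)+\langle A_t,g_t\rangle\}$. By the minimax theorem there is therefore an index $\Xi_0$ with
$$\Psi=\sum_{t:q_t>0}q_t\inf_A\{\beta_t(A)+\langle A,X_t\rangle\},\qquad X_t=\mathbb E[G\mid\Xi_0=t].$$
A second application shows that the inner infimum equals $\max\{\ell_t(\theta):\theta\in\mathcal K,\ D(\theta)=X_t\}$, which is $-\infty$ if the set is empty. Since $\Psi\ge0$, none of these sets is empty. Let $\theta_t$ be a maximizer and $\theta^{(0)}=\theta_{\Xi_0}$. Then $\mathbb E\|\Delta^{(0)}\|_n\ge\mathbb E\,\ell_{\Xi_0}(\theta^{(0)})=\Psi$. ∎

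Let $\mathcal I$ denote mutual information. For any random variable $\Xi$,
$$\mathbb E\big\|\mathbb E[G\mid\Xi]\big\|_F^2\le2\,\mathcal I(G;\Xi). \tag{12}$$
This is the Donsker–Varadhan inequality applied to linear functions of $G$; see Khribch and Chérief-Abdellatif (2026, Lemma 1).

Extend $(G,\Xi_0)$ to a Markov chain $G,\Xi_0,\Xi_1,\dots$ as follows. Put $\theta^{(k)}=\mathbb E[\theta^{(0)}\mid\Xi_k]\in\mathcal K$. Given the past, let $\Xi_{k+1}$ be a data vector drawn from $P_{\theta_*+\eta\theta^{(k)}}$, which is a law of the model by (P2). The Markov property gives
$$\theta^{(k+1)}=\mathbb E[\theta^{(k)}\mid\Xi_{k+1}],\qquad D(\theta^{(k)})=\mathbb E[G\mid\Xi_k].$$

Let $\rho_k^2=\mathbb E\|D(\theta^{(k)})\|_F^2$. By (12), $\rho_0\le\bar\rho:=2\sqrt{\log(n+2)}$. By (12), data processing and (7),
$$\rho_{k+1}^2\le2\,\mathcal I(\Xi_k;\Xi_{k+1})\le2\,\mathbb E\operatorname{KL}(P_{\theta_*+\eta\theta^{(k)}}\,\|\,P_{\theta_*})\le\rho_k^2/64.$$
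Hence $\rho_K\le1$ for $K=\lceil\log_8\bar\rho\rceil\le C\log\log(16n)$.

Let $\hat\Gamma$ be any estimator, with maximal risk $R$ in the supremum norm, and put $\hat\Delta=(\hat\Gamma(\Xi_{k+1})-B/4)/\eta$. Then $\mathbb E\|\hat\Delta-\Delta^{(k)}\|_n\le R/\eta$. By the conditional Jensen inequality the same bound holds with $\Delta^{(k+1)}$ in place of $\Delta^{(k)}$. Therefore
$$\mathbb E\|\Delta^{(k)}-\Delta^{(k+1)}\|_n\le2R/\eta.$$
By scaling, every $\theta\in\mathcal K$ satisfies
$$\|\Delta\|_n\le\omega(\varepsilon)\big(1+\|D(\theta)\|_F/\varepsilon\big). \tag{13}$$
Taking $\varepsilon=1$ gives $\mathbb E\|\Delta^{(K)}\|_n\le2\omega(1)$, which is at most $CR$ by part 1. Summing over $k$,
$$\Phi/2\le\mathbb E\|\Delta^{(0)}\|_n\le2KR/\eta+CR.$$
This proves part 2.

Finally, (13) with $\varepsilon=\bar\rho$, applied to $\theta^{(0)}$, gives $\Phi\le4\omega(\bar\rho)$. This is the last inequality in (4). ∎

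### 7.4 Proofs of Theorem 3 and Corollary 4

Note that $\|H\|_P$ is decreasing in $P$ for the Loewner order.

*Upper bounds.* Let $A$ range over all symmetric matrices with $\|A\|_F\le1$. For $\theta\in\mathcal K$ and $U_0,U_1,U_2\in\mathcal C$, put $H=D(\theta)+U_1-U_0$, $P=I+U_2$ and
$$F(A;\theta,U_0,U_1,U_2)=\Delta(z)-\langle A,H\rangle+\sqrt{\operatorname{tr}(APA)}.$$
This is convex in $A$ and jointly concave in the other arguments. We claim that $\inf_AF\le2\omega_z^{\mathcal M}$. Let $\nu=\|H\|_P$.

If $\nu\le2$, then $\theta/2$, $U=(U_1+U_2)/2$ and $V=(U_0+U_2)/2$ are feasible in the definition of $\omega_z^{\mathcal M}$. So $A=0$ gives $F=\Delta(z)\le2\omega_z^{\mathcal M}$.

If $\nu>2$, take $A=P^{-1}HP^{-1}/\nu$. Then $\|A\|_F^2\le\operatorname{tr}(APA)\le\operatorname{tr}(APAP)=1$ and $\langle A,H\rangle=\nu$. So $F\le1-\nu+1<0$.

By the minimax theorem, there is one matrix $A$ with $F\le2\omega_z^{\mathcal M}$ for all values of the other arguments. Choosing $U_0,U_1\in\{0,\tilde\mu\tilde\mu^\top\}$ and $U_2=\tilde\mu\tilde\mu^\top$ shows that
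$$b_z(A)+|\tilde\mu^\top A\tilde\mu|+\big(\|A\|_F^2+\|A\tilde\mu\|_2^2\big)^{1/2}\le2\omega_z^{\mathcal M},\qquad\mu\in\mathcal M.$$
The first two terms bound the bias of $W^\top AW$. So (9) gives the pointwise bound, and (9) with a union bound over $T_n$ gives the uniform one.

*Lower bounds.* Let $\theta,U,V$ be feasible for $\omega_z^{\mathcal M}$, and put $t=\eta/\kappa$. Consider the parameters $\theta_*$ and $\theta_*+t\theta$, with priors on $\tilde\mu$ given by $\mathcal N(0,Q_0)$ and $\mathcal N(0,Q_1)$ respectively, where
$$Q_0=4t(U+V),\qquad Q_1=t(5U+3V).$$
The marginal laws of $W$ are centered Gaussian. Their covariances satisfy
$$\Sigma_0=I/4+Q_0\succeq4t(I+U+V),\qquad\Sigma_1-\Sigma_0=t\{D(\theta)+U-V\}.$$
Thus $\|\Sigma_1-\Sigma_0\|_{\Sigma_0}\le1/4$. By (6) and Pinsker's inequality, their total variation distance is at most $1/8$.

Since $8\eta\le1$ and $0\in\mathcal C$, both $\kappa Q_0$ and $\kappa Q_1$ belong to $\mathcal C$. Conditioning each prior on $\{\tilde\mu:\mu\in\mathcal M\}$ therefore changes the corresponding marginal by at most $1/8$ in total variation. The conditioned mixtures are within distance $3/8$, and so $R_z(\mathcal M)\ge\frac5{16}t\,\Delta(z)$. The uniform bound follows from $R_\infty\ge\sup_zR_z$.

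*The values of $\kappa$.* Write $U=\sum_lw_l\tilde\mu_l\tilde\mu_l^\top$ as a finite convex combination. Put $f=\sum_l\sqrt{w_l}\,\xi_l\mu_l$ with independent standard normal $\xi_l$, so that $\tilde f\sim\mathcal N(0,U)$.

For a linear space, $f\in\mathcal M$. For a Hilbert ball of radius $r$ we have $\mathbb E\|f\|^2\le r^2$, and Markov's inequality applies.

For a Hölder ball of order $\alpha$ and radius $r$, consider the derivatives $f^{(s)}$, $s<\alpha$, at the design points. Consider also their Taylor remainders between pairs $x\neq x'$ of design points, divided by $|x-x'|^{\alpha-s}$. These are at most $C_\alpha N^2$ centered normal variables with standard deviation at most $C_\alpha r$. With probability at least $7/8$, all are bounded by $C_\alpha r\sqrt{\log(eN)}$. On this event Whitney's extension theorem (Stein, 1970, Chapter VI, Theorem 4) gives a function that agrees with $f$ on the design and has Hölder norm at most $C_\alpha r\sqrt{\log(eN)}$. ∎

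*Proof of Corollary 4.* Here $\kappa=1$. If all times are distinct, $\mathcal C$ contains every positive semidefinite matrix. Taking $\theta=(1,0)$, $U=0$ and $V=D(\theta)$ gives $\omega_z^{\mathcal M}\ge1$.

Now suppose that each time $x$ is used by $k_x\ge2$ curves. Let $\Pi$ be the orthogonal projection of $\mathbb R^N$ that subtracts from each coordinate the average over all observations at the same time. Then $\Pi S^{1/2}U=0$ for $U\in\mathcal C$.

Take feasible $\theta,U,V$, and put $E=S^{1/2}D(\theta)S^{1/2}$ and $P=I+U+V$. The matrix $X=\Pi S^{1/2}P^{1/2}$ satisfies $XX^\top=\Pi S\Pi\preceq(2p+1)I$, and
$$\Pi E\Pi=XP^{-1/2}\{D(\theta)+U-V\}P^{-1/2}X^\top.$$
Hence $\|\Pi E\Pi\|_F\le2p+1$.

Group the coordinates by time. For $x\ne y$, the $(x,y)$ block of $E$ is $\Delta(x,y)$ times a partial permutation matrix with $r$ ones, where $r$ counts the curves observed at both times. After centering its rows and columns, the latter matrix has squared Frobenius norm
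$$r-\frac r{k_x}-\frac r{k_y}+\frac{r^2}{k_xk_y}\ge r\Big(1-\frac1{k_x}\Big)\Big(1-\frac1{k_y}\Big)\ge\frac r4.$$
So $\sum_i\sum_{j\ne k}\Delta(x_{ij},x_{ik})^2\le4(2p+1)^2$. With $d'_{ij}=-\Delta(x_{ij},x_{ij})$ we get $(\Delta,d')\in\mathcal K$ and $\|D(\Delta,d')\|_F\le6p$. Thus $\omega_z^{\mathcal M}\le6p\,\omega_z(1)$, and Theorems 2 and 3 finish the proof. ∎

### 7.5 Proof of Theorem 5

The pointwise proof of Theorem 3 uses only (P1), (P2), the linearity of the target and its bound $1$ on $\mathcal K$. This bound can be arranged by rescaling $\ell$. Derivatives of order $|s|<\gamma$ are continuous on $\mathcal K$ by the Arzelà–Ascoli theorem. The remaining arguments use in addition only (P3), and the block structure enters only in Step 1 of Section 7.2, for $\mu\ne0$.

It therefore suffices to verify Lemma 2 in the time series model. We do so with $a=12$. The set $\mathcal K$ is compact in the product topology, and $\Lambda(z)$ is continuous on it because $\sum_hL_h<\infty$. By Lemma 1, the blocks at lag $h$ have operator norm at most $4L_h$. Hence $\|D(\theta)\|_{\rm op}\le4+8\sum_hL_h\le12$.

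Let $\theta_*$ be as before, with zero lagged kernels. The bound just proved holds for every finite set of indices and times. So the kernel of $\theta_*+\theta/96$ on $\mathbb Z\times[0,1]$ dominates that of independent processes with covariance $B/8$, and it defines a stationary Gaussian sequence in the class.

Finally, the long-run kernel is 6-Lipschitz, and the constant perturbation at lag zero again gives $\omega_z(1)\ge n^{-1/2}$. ∎

### 7.6 Proof of Theorem 6

*Upper bounds.* Let $\theta\in\mathcal K$ with $\|D(\theta)\|_F\le\varepsilon$, where $\varepsilon\ge1$, and write $\Delta_{jk}=\Delta(x_j,x_k)$. For the sparse curves $S_i\preceq5I$, so $\sum_{j\ne k}\Delta_{jk}^2\le25\varepsilon^2$. By the Lipschitz property, the diagonal terms can be included at the cost of a constant.

Let $e_0,\dots,e_{g-1}$ be the discrete cosine basis of $\mathbb R^g$. It satisfies $\|e_k\|_\infty^2\le2/g$ and
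$$\sum_j(f_{j+1}-f_j)^2=\sum_k4\sin^2\Big(\frac{\pi k}{2g}\Big)(e_k^\top f)^2.$$
For a dense curve, $f^\top S_i^{-1}f\ge g\sum_j(f_{j+1}-f_j)^2$ and $S_i\preceq2gI$. Hence $S_i^{-1}\succeq(4g)^{-1}\sum_k(1+k^2)e_ke_k^\top$.

Put $c_{kl}=e_k^\top(\Delta_{jj'})e_l/g$. The two groups of curves together give
$$\sum_{k,l}\{n+m(1+k^2)(1+l^2)\}\,c_{kl}^2\lesssim\varepsilon^2.$$
On the other hand $|\Delta_{jj'}|\le2\sum_{k,l}|c_{kl}|$, and
$$\sum_{k,l}\frac1{n+m(1+k^2)(1+l^2)}\lesssim\sum_{k<g}\frac1{(1+k)\sqrt{nm}}\lesssim\frac{\log n}{\sqrt{nm}}.$$
Passing from the grid to $T$ costs $2/g\lesssim(nm)^{-1/4}$. By the Cauchy–Schwarz inequality, $\omega(\varepsilon)\lesssim\varepsilon\,(nm)^{-1/4}\sqrt{\log n}$. Theorem 1 and (4) give both upper bounds.

*Lower bounds.* Let $0\le\varphi\le1$ be smooth and supported in $(-1,1)$, with $\varphi(0)=1$. Put $h=(m/n)^{1/4}$ and $J=\lceil\beta\log_2n\rceil$. For $z=(x,y)$ in a fixed compact subset of the interior of $T$, define on $T$
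$$\Delta_z(s,t)=b\sum_{l=1}^J\varphi\Big(\frac{s-x}{2^lh}\Big)\varphi\Big(\frac{t-y}{2^{-l}h}\Big),\qquad0<b\le(nm)^{-1/4},$$
and extend it symmetrically. Since $(\gamma-1)/(\gamma+1)<\alpha<1$, we can fix $\beta>0$ so small that, for large $n$,
$$2^Jh\le n^{-\beta},\qquad2^{-J}h\ge1/g,\qquad(nm)^{-1/4}(2^{-J}h)^{-\gamma}\le n^{-\beta}.$$
Then, for large $n$, $(\Delta_z,0)\in\mathcal K$, and $\Delta_z$ vanishes near the boundary of $T$. Also $\Delta_z(z)=bJ$.

The supports of the terms $l$ and $l'$ meet in a rectangle of area $O(2^{-|l-l'|}h^2)$, which contains $O(2^{-|l-l'|}nh^2)$ grid points. As $S_i\succeq I$ for the sparse curves, they contribute $O(b^2Jnh^2)$ to $\|D(\Delta_z,0)\|_F^2$.

Each summand has a mixed derivative of size $O(bh^{-2})$. By (5) and the Cauchy–Schwarz inequality, each dense curve contributes at most $\iint(\partial_1\partial_2\Delta_z)^2=O(b^2Jh^{-2})$. Altogether,
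$$\|D(\Delta_z,0)\|_F^2\lesssim b^2J\sqrt{nm}.$$

The choice $b=c(nm)^{-1/4}J^{-1/2}$ gives $\omega_z(1)\gtrsim(nm)^{-1/4}\sqrt{\log n}$, and Theorem 2 yields the pointwise bound.

For the uniform bound take $b=c(nm)^{-1/4}$, and choose at least $n^\beta$ points $z$ for which the $\Delta_z$ have disjoint supports. The parameters $\theta_*$ and $\theta_*+\eta(\Delta_z,0)$ are pairwise separated by $\eta bJ$ in the supremum norm. By (7), their divergences from $P_{\theta_*}$ are at most $(\beta/10)\log n$ if $c$ is small. Theorem 2.5 of Tsybakov (2009) then gives $R_\infty(\{0\})\gtrsim bJ\simeq(nm)^{-1/4}\log n$. ∎
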